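\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\sO}{\mathcal O}
\newcommand{\sZ}{\mathcal Z}
\newcommand{\sW}{\mathcal W}
\newcommand{\sJ}{\mathcal J}
\newcommand{\mC}{\mathbb C}
\newcommand{\mG}{\mathbb G}
\newcommand{\mP}{\mathbb P}
\newcommand{\mZ}{\mathbb Z}
\newcommand{\fm}{\mathfrak m}
\DeclareMathOperator{\spn}{sp}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Spec}{Spec}

\title[Tritangential planes to a sextic K3 surface]{The singularities and the degree of the variety of tritangential planes to a general sextic K3 surface}
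\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X_S\subset\mG(2,4)\subset\mP^9$ be the variety of tritangential planes to a general K3 surface $S\subset\mP^4$ of degree 6. We give a short proof of a theorem of Ciliberto and Verra on $X_S$, sharpening its first part and correcting its second: (a) $X_S$ is an irreducible threefold with exactly 210 singular points, all of multiplicity 2; (b) $X_S$ has degree 288, and not 152. The proof also shows that the normalization of $X_S$ is smooth with ample canonical class.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $S\subset\mP^4$ be a complex K3 surface of degree 6 and genus 4, cut out on a smooth quadric $Q=\{q=0\}$ by a cubic form $f$. We take $f$ \emph{general}, and this includes the requirement that $\Pic(S)$ be generated by the hyperplane class $H$. Thus all hyperplane sections of $S$ are reduced and irreducible, and every plane $\pi$ meets $Q$ in a conic $\Gamma$ and $S$ in a scheme $W$ of length 6.

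Let $S[3]^\circ$ be the open set of non--collinear schemes in the Hilbert scheme $S[3]$. It carries the map $\spn:S[3]^\circ\to\mG(2,4)$, which sends $Z$ to the plane $\pi=\langle Z\rangle$, and the \emph{Beauville involution} $\beta$ (see \cite{B1}), which sends $Z$ to its residual in $W=\pi\cap S$. We write $X$ for the fixed locus of $\beta$, and we set $X_S=\spn(X)$. A reduced $Z$ is fixed exactly when $W$ has length 2 at each point of $Z$, and then $\pi$ is called \emph{tritangential}. As we will see, $X_S$ is the closure of the set of these planes.

Ciliberto and Verra \cite{CV} state that $X_S$ is an irreducible threefold, smooth off 210 points of multiplicity at most 2, and that its degree with respect to the Pl\"ucker class $L$ is 152. The value 152 is incorrect (see Remark \ref{rmk:compare}). We prove their theorem in the following form:
\begin{itemize}
\item[(a)] \emph{$X_S$ is irreducible of dimension $3$. It has exactly $210$ singular points, each of multiplicity $2$, and its normalization is the smooth threefold $X$} (Proposition \ref{prop:210}, Theorems \ref{thm:local} and \ref{thm:irr}).
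\item[(b)] \emph{$X_S$ has degree $288$} (Theorem \ref{thm:deg}).
\end{itemize}
On the way we find that $2K_X=6L$. So $X_S$ is of general type, which was suspected but left open in \cite{CV}.

The arguments of \cite{CV} use the moduli space of spin curves, a degeneration of $S$ to two cubic surfaces, and a long enumeration of scrolls attached to a projection of $S$ to $\mP^3$. We avoid all three by exploiting the fact that $X$, being the fixed locus of an involution, is smooth. In \S\ref{sec:fixed} we check that $X$ is projective and injects into $\mG(2,4)$. In \S\ref{sec:local} we read the singularities of $X_S$ from the fibres of this injection. Irreducibility then holds because two components would have to meet in the Grassmannian. In \S\ref{sec:degree} we get $K_X$ by adjunction, and the degree by one application of the Riemann--Hurwitz formula.

No result of \cite{CV} is used, but we take from that paper the notion of special plane, the idea of counting such planes by a Chern class of jets, the Schubert basis $\mathbf h,\mathbf k$, and the incidence variety of planes and hyperplanes. The variety $X_S$ appears earlier, in any genus, as the variety of \emph{theta pencils} of Farkas and Verra \cite{FV}, who compute its dimension. Special planes correspond to hyperplane sections with a triple point, whose existence is proved in \cite{GK}. The branching of odd theta--characteristics at a nodal curve, recomputed in \S\ref{ssec:pencil}, is classical (see \cite{Co,Ha}), and it is used in \cite{CV} to bound multiplicities. The analogue of $X$ for a quartic is the surface of bitangents, studied in \cite{W}. For the involutions of hyperk\"ahler manifolds of $\mathrm{K3}^{[n]}$--type attached to an \emph{ample} class of square 2, Flapan, Macr\`i, O'Grady and Sacc\`a \cite{F1,F2} count the components of the fixed locus. They conjecture that the so--called positive component has ample canonical class, and in an eight--dimensional case they show that this class is three times the polarization. Our formula for $K_X$ follows the same pattern, although $\beta$ is not regular on all of $S[3]$.

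\section{The fixed locus of the Beauville involution}\label{sec:fixed}

We first recall how residuation works in families (cf.\ \cite{PS}). Consider a family of planes over a local $\mC$--algebra $R$. Then $\sO_W$ is a free $R$--module of rank 6 and a relative complete intersection, so there is a linear form $\lambda:\sO_W\to R$ such that the pairing $\lambda(uv)$ is perfect. Let $Z\subset W$ be flat of degree 3. \emph{We always denote its ideal in $\sO_W$ by $J$.} The residual scheme is defined by
\begin{equation}\label{eq:link}
\Ann(J)=J^\perp\cong\Hom_R(\sO_Z,R).
\end{equation}
It is again flat of degree 3, its formation commutes with base change, and its residual is $Z$. Since $J$ and $J^\perp$ are direct summands of the same rank, \emph{$Z$ is its own residual if and only if $J^2=0$.}

Take $R=\mC$. If $Z$ lies on a line $y=0$ of $\pi$, then $q|_\pi=yy'$, $Z=\{y=f=0\}$, and the residual is $\{y'=f=0\}$. Hence residuation preserves collinearity, and a collinear $Z$ is its own residual only if $\Gamma$ is a double line. In particular $\beta$ is a regular involution of the smooth sixfold $S[3]^\circ$. An involution can be linearized at a fixed point. So the fixed scheme $X$, which is defined by the condition $J^2=0$, is smooth, and for $Z\in X$ the eigenspace decomposition of $d\beta$ reads
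\[
T_ZS[3]=T_ZX\oplus T_Z^-.
\]

\begin{prop}\label{prop:proper}
$X$ is projective.
\end{prop}

\begin{proof}
Let $R=\mC[[t]]$. A $\mC((t))$--point of $X$ extends to an $R$--point $(Z,\pi)$ of $S[3]\times\mG(2,4)$, with $Z\subset W$ and $J^2=0$. We must show that the special fibre $Z_0$ is not collinear. Suppose it is. Choose affine coordinates $x,y$ on $\pi$, in a chart containing $W$, such that $q$ specializes to $y^2$. By Nakayama's lemma, $\sO_Z$ has basis $1,x,x^2$ and $\sO_W$ has basis $1,x,x^2,y,xy,x^2y$. So $J$ contains an element $y-c_0-c_1x-cx^2$ with $c_0,c_1,c\in tR$, and after changing $y$ we may assume $c_0=c_1=0$. Then
\[
y^2-2cx^2y+c^2x^4=0\quad\text{in }\sO_W.
\]
The equation $q=0$ expresses $y^2$ in terms of the first five basis elements. Hence the coefficient of $x^2y$ gives $-2c+rc^2=0$ for some $r\in R$. As $2-rc$ is a unit, $c=0$. So the generic fibre of $Z$ is collinear, which is absurd.
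\end{proof}

\begin{prop}\label{prop:inj}
The map $\spn$ is injective on $X$. Moreover $\dim X\le3$, and the non--reduced schemes $Z\in X$ form a set of dimension at most $2$.
\end{prop}

\begin{proof}
Let $Z\in X$ span $\pi$. We have to recover $Z$ from $\pi$. If $\Gamma$ is smooth, then $J^2=0$ means that $W=2Z$ as divisors on $\Gamma$, and we are done.

Let $\Gamma$ be singular. A non--collinear scheme of length 3 is cut out in its plane by a net of conics. So $Z$ is cut out on $\Gamma$ by a 2--dimensional space $N\subset H^0(\sO_\Gamma(2))$, and it suffices to recover $N$. Since $J^2=0$, every $u\in N$ satisfies
\begin{equation}\label{eq:square}
u^2=fl\quad\text{for some } l\in H^0(\sO_\Gamma(1)).
\end{equation}
Let $\ell\subset\Gamma$ be a line. Some $u\in N$ is non--zero on $\ell$. Hence \eqref{eq:square} shows that $f|_\ell=s^2t$ for linear forms $s,t$ on $\ell$, possibly proportional, and that $N|_\ell=\mC\, st$.

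If $\Gamma=\ell_1\cup\ell_2$ with $\ell_1\ne\ell_2$, then $N$ is contained in $\mC s_1t_1\oplus\mC s_2t_2$, so it equals this space. Note that then $(s_1t_1,0)$ is a section on $\Gamma$, so $s_1t_1$, and with it $f$, vanishes at the node.

If $\Gamma=\{y^2=0\}$, write $f|_\Gamma=s^2t+yg$. The elements $u=st+yv$ of $N$ form an affine line that spans $N$; here $g$ and $v$ are binary forms. By \eqref{eq:square} we have $l=t+\mu y$ and $2sv=g+\mu s^2$ for some $\mu\in\mC$. This determines the affine line, and injectivity is proved.

Cubic forms surject onto the 7--dimensional space $H^0(\sO_\Gamma(3))$. So the conditions just found on $f$ have the following codimensions.
\begin{center}\small
\begin{tabular}{l|c|l|c}
$\Gamma$ & planes & condition on $f|_\Gamma$ & codim.\\ \hline
smooth & $\infty^6$ & a square & 3\\
smooth, $Z$ non--reduced & $\infty^6$ & the square of a non--reduced cubic & 4\\
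two lines & $\infty^5$ & zero at the node, and & 3\\
 & & a multiple root on each line & \\
double line & $\infty^3$ & a multiple root on the line & 1
\end{tabular}
\end{center}
As $f$ is general, the first row contributes dimension at most 3 to $X$, and each of the others at most 2.
\end{proof}

Thus $\spn$ restricts to a finite bijective morphism $\nu:X\to X_S$.

\section{Local behaviour and irreducibility}\label{sec:local}

\subsection{The special planes}
A point $Z\in X$, or its plane, is called \emph{regular} if $Z$ is curvilinear, and \emph{special} otherwise.

\begin{prop}\label{prop:210}
There are exactly $210$ special planes. In each of them $W=\{xy=x^3+y^3=0\}$ and $J=(x,y)^2$, for suitable affine coordinates $x,y$.
\end{prop}

\begin{proof}
A non--curvilinear $Z\in S[3]$ is defined by $\fm^2$, where $\fm$ is the ideal of a point $p$, and it spans the tangent plane $\pi$ to $S$ at $p$. In affine coordinates on $\pi$ centred at $p$ we have $q=q_2\neq0$ and $f=f_2+f_3$, the subscripts denoting degrees. We claim that
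\[
Z\in X\iff f_2\in\mC q_2.
\]
If $f_2\in\mC q_2$, then $\sO_W=\mC[x,y]/(q_2,f_3)$ has Hilbert function $1,2,2,1$, so $J^2=\fm^4=0$. Conversely, if $\fm^4=0$ in $\sO_W$, then $\sO_W$ is local and $\fm^3$ lies in its socle, which has dimension 1. As the length is 6, we get $\dim\fm^2/\fm^3\ge2$, i.e., $f_2\in\mC q_2$.

Let $\Phi$ be the smooth irreducible fivefold of pairs $(p,\pi)$ such that $\Gamma=\pi\cap Q$ is singular at $p$. The spaces $\sO_\Gamma(3)/\fm^3\sO_\Gamma(3)$ form a bundle of rank 5 on $\Phi$, generated by the cubic forms. By the claim, the special planes correspond to the zeros of the section $f$. By Bertini's theorem these zeros are finite in number and simple, and they avoid the proper closed set where $\Gamma$ is a double line. So we may take $q_2=xy$. Modulo $xy$, the form $f_3$ is a combination of $x^3$ and $y^3$. Both occur, since $W$ is finite, and rescaling gives the stated equations.

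To count the zeros, first map $f$ to the rank 3 quotient bundle with fibres $\sO_\Gamma(3)/\fm^2\sO_\Gamma(3)$. Its zero scheme there is smooth, again by Bertini, and it is the copy of $S$ formed by the points of $S$ with their tangent planes. On this surface $f$ is a section of the kernel $\mathcal K(3)$, where $\mathcal K$ is the rank 2 bundle defined by
\[
0\longrightarrow\sO_S(-2)\xrightarrow{\ q_2\ }\Sym^2\Omega_S\longrightarrow\mathcal K\longrightarrow0.
\]
The bundle $\Sym^2\Omega_S$ has $c_1=0$ and $c_2=4c_2(S)=96$. Hence $c_1(\mathcal K)=2H$, $c_2(\mathcal K)=96+4H^2=120$, and
\[
c_2(\mathcal K(3))=120+6H^2+9H^2=210.\qedhere
\]
\end{proof}

\subsection{Local behaviour}

\begin{thm}\label{thm:local}
$X$ has pure dimension $3$. The regular planes are smooth points of $X_S$, and the special planes are points of multiplicity exactly $2$.
\end{thm}

\begin{proof}
Let $Z\in X$. A vector in $T_ZS[3]=\Hom(\mathcal I_Z,\sO_Z)$ is killed by $d\spn$ if and only if it vanishes on the two linear equations of $\pi$, which generate $\mathcal I_W$. Since $\spn\circ\beta=\spn$, we get
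\[
T_Z^-\subset\ker(d\spn)=\Hom(J,\sO_Z).
\]
Suppose that $Z$ is regular. Then $\sO_Z$ is Gorenstein, so $J=\Ann(J)\cong\sO_Z$ by \eqref{eq:link}, and the kernel has dimension 3. On the other hand $\dim T_Z^-\ge3$, because $X$ is smooth of dimension at most 3. Therefore
\begin{equation}\label{eq:normal}
T_Z^-=\ker(d\spn)=\Hom(J,\sO_Z).
\end{equation}
So $X$ has dimension 3 at $Z$, and $d\nu$ is injective there. Being finite and bijective, $\nu$ is an isomorphism over a neighbourhood of $\pi$.

Suppose now that $Z$ is special. We compute the scheme $\nu^{-1}(\pi)$. Its points over a local Artin algebra $R$ are the ideals $J$ of
\[
R[x,y]/(xy,x^3+y^3)=R\langle 1,x,y,x^2,y^2,x^3\rangle
\]
such that $J^2=0$ and the quotient is free with basis $1,x,y$. Such a $J$ is generated by two elements
\[
u=x^2-\alpha x-\epsilon y-\gamma,\qquad v=y^2-\alpha'y-\epsilon'x-\gamma'.
\]
The coefficients of $x^3,x^2,y^2$ in $u^2$ are $-2\alpha$, $\alpha^2-2\gamma$, $\epsilon^2$. So $\alpha=\gamma=\epsilon^2=0$, and likewise $\alpha'=\gamma'=0$. Then $uv=(\epsilon-\epsilon')x^3$ gives $\epsilon'=\epsilon$. Conversely, under these conditions $(u,v)$ has square zero and has $R$--basis $u,v,x^3$, so the quotient is free on $1,x,y$. Hence
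\[
\nu^{-1}(\pi)=\Spec\mC[\epsilon]/(\epsilon^2).
\]
In particular $T_ZX\ne0$. So the component of $X$ through $Z$ is not a point. It therefore contains regular points and has dimension 3. The ideal $\fm_\pi\sO_{X,Z}$ has colength 2, so it is $(t_1,t_2,t_3^2)$ in suitable local parameters, and its multiplicity is 2. As $\nu$ is finite, bijective and birational, this is the multiplicity of $X_S$ at $\pi$, by the projection formula \cite[Example 4.3.6]{Fu}.
\end{proof}

It follows that $\nu$ is the normalization of $X_S$. By Proposition \ref{prop:inj}, it also follows that the tritangential planes are dense in $X_S$.

\subsection{Irreducibility}\label{ssec:irr}
Let $\mathbf h$ be the Schubert class of planes lying in a hyperplane, let $\sigma$ be that of planes through a point, and set $\mathbf k=L\cdot\sigma$. Then $\mathbf h,\mathbf k$ is the Schubert basis for the 3--cycles of $\mG(2,4)$, and
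\begin{equation}\label{eq:schubert}
\mathbf h^2=\mathbf k^2=1,\qquad\mathbf h\cdot\mathbf k=0,\qquad L^3\cdot\mathbf h=1,\qquad L^3\cdot\mathbf k=2.
\end{equation}
Effective cycles have non--negative coefficients in this basis.

\begin{thm}\label{thm:irr}
$X$ and $X_S$ are irreducible.
\end{thm}

\begin{proof}
By Proposition \ref{prop:210}, $X_S$ is not empty. Let $X'$ be one of its components. We claim that the planes of $X'$ cover $\mP^4$. If not, they sweep out an irreducible threefold $V$. Infinitely many of them pass through a general point of $V$, and these lie in the tangent hyperplane $\Lambda$ to $V$ at that point. Hence $V=\Lambda$ and, since $\dim X'=3$, every plane of $\Lambda$ belongs to $X'$. But a general plane of $\Lambda$ cuts the reduced curve $\Lambda\cap S$ in a reduced scheme $W$, where $J^2=0$ is impossible. This proves the claim.

So the planes of $X'$ through a general point form a curve, and $X'\cdot\mathbf k>0$. By \eqref{eq:schubert}, any two components of $X_S$ have positive intersection number, hence they meet. However, distinct components are disjoint, because $X$ is smooth and $\nu$ is injective. So there is only one.
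\end{proof}

\section{The degree}\label{sec:degree}

Write $[X_S]=a\mathbf h+b\mathbf k$, so that $\deg X_S=a+2b$. This section is devoted to the following result.

\begin{thm}\label{thm:deg}
One has $a=120$ and $b=84$. Hence $X_S\subset\mP^9$ has degree $288$.
\end{thm}

We first find $K_X$, and then compute the genus of a curve in two ways. Let $U$ be the rank 2 bundle on $\mG(2,4)$ of linear forms vanishing on a plane, so that $c_1(U)=-L$. We keep the names $U$ and $L$ for their pull--backs.

\subsection{The canonical class}

\begin{prop}\label{prop:can}
One has $2K_X=6L$ in $\Pic(X)$. In particular $K_X$ is ample.
\end{prop}

\begin{proof}
We may remove the 210 special points, since this does not change $\Pic(X)$. Let $\sZ\subset\sW\subset X\times S$ be the families of the schemes $Z\subset W$, let $\rho$ be the projection to $X$, and let $\sJ\subset\sO_\sW$ be the ideal of $\sZ$. It is an $\sO_\sZ$--module, flat over $X$ and free of rank one on the fibres, so it is a line bundle on $\sZ$. By \eqref{eq:normal}, the normal bundle of $X$ in $S[3]$ is $\rho_*\sJ^{-1}$.

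For a line bundle $M$ on $\sZ$ one has $\det\rho_*M=\det\rho_*\sO_\sZ\otimes\Nm(M)$, where $\Nm:\Pic(\sZ)\to\Pic(X)$ is the norm homomorphism. Indeed, the determinant of multiplication by a transition function of $M$ is its norm. Set
\[
e=c_1(\rho_*\sO_\sZ),\qquad j=\Nm(\sJ),\qquad n=\Nm(\sO_\sZ(H)).
\]
Since $K_{S[3]}=0$ (see \cite{B2}), adjunction gives $K_X=e-j$. Since $Z$ spans its plane, $\rho_*\sO_\sZ(H)$ is the quotient of $H^0(S,H)\otimes\sO_X$ by $U$. Hence $e+n=L$.

Next, $\sW$ has the Koszul resolution
\[
0\to\det U\boxtimes\sO_S(-2)\to U\boxtimes\sO_S(-1)\to\sO_{X\times S}\to\sO_\sW\to0.
\]
We twist it by $mH$ and push it forward. With $\chi(k)=\chi(\sO_S(k))=3k^2+2$, we find
\[
c_1(\rho_*\sO_\sW(mH))=\bigl(\chi(m-1)-\chi(m-2)\bigr)L=(6m-9)L.
\]
By the sequence $0\to\sJ\to\sO_\sW\to\sO_\sZ\to0$, the left side equals $2e+j+2mn$. So $2e+j=-9L$ and $2n=6L$. Therefore $K_X=3e+9L=12L-3n$, and $2K_X=6L$. Finally, $L$ is ample on $X$ because $\nu$ is finite.
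\end{proof}

\subsection{Theta--characteristics in a pencil}\label{ssec:pencil}
We use the following classical facts (see \cite{Mu,Ha}). The theta--characteristics of a smooth curve $C$ of genus $g$ correspond bijectively, and compatibly with monodromy, to the functions $\phi:H_1(C,\mZ/2)\to\mZ/2$ such that $\phi(x+y)=\phi(x)+\phi(y)+x\cdot y$. The parity is the Arf invariant $\sum\phi(x_i)\phi(y_i)$, where $x_i,y_i$ is a symplectic basis. The number of odd ones is $2^{g-1}(2^g-1)$, which is 28 for $g=3$ and 120 for $g=4$.

\begin{proof}[Proof of Theorem \ref{thm:deg}]
Let $\mathcal X\to X$ be the $\mP^1$--bundle of lines in $U$. It parametrizes the pairs $(Z,\Lambda)$, with $\Lambda$ a hyperplane containing $Z$. Let $\eta$ be the pull--back of the hyperplane class under the projection $\mathcal X\to(\mP^4)^\vee$. By Proposition \ref{prop:can}, up to numerical equivalence,
\[
K_{\mathcal X}=K_X+L-2\eta\equiv4L-2\eta.
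\]
The push--forward of $\eta^4$ to $X$ is the restriction of $\mathbf h$. That of $\eta^3$ is the restriction of the Schubert class of planes lying in some member of a pencil of hyperplanes, whose product with $L$ is $\mathbf h+\mathbf k$ by Pieri's formula. Hence
\[
\eta^4=a,\qquad L\cdot\eta^3=a+b.
\]

If the canonical curve $C=\Lambda\cap S$ is smooth, the fibre of $\mathcal X$ over $\Lambda$ consists of the non--collinear divisors $Z$ with $2Z\in|K_C|$. By Riemann--Roch, non--collinearity means $h^0(\sO_C(Z))=1$. By Clifford's theorem, every theta--characteristic of $C$ has $h^0\le2$. So the fibre is the set of odd theta--characteristics of $C$, and $a=120$.

Let $P\subset(\mP^4)^\vee$ be a general line and $B\subset\mathcal X$ its preimage. By Bertini's theorem $B$ is a smooth irreducible curve, and by adjunction
\begin{equation}\label{eq:adj}
\deg K_B=(K_{\mathcal X}+3\eta)\cdot\eta^3=4(a+b)+120.
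\end{equation}

The map $B\to P$ has degree 120, and it is unramified over the smooth members of the Lefschetz pencil $P$. The singular members are irreducible with one node. The blow--up of $S$ at the six base points has Euler characteristic 30, and a smooth member has Euler characteristic $-6$, so their number is $30-2\cdot(-6)=42$.

Around a singular member, the monodromy is given by the Picard--Lefschetz formula $\tau(x)=x+(x\cdot\delta)\delta$. The vanishing cycle $\delta$ is non--zero modulo 2, as it does not disconnect $C$. We have
\[
\phi(\tau x)=\phi(x)+(x\cdot\delta)(\phi(\delta)+1).
\]
So $\tau$ fixes the forms with $\phi(\delta)=1$ and exchanges the others in pairs. Take a symplectic basis with $x_1=\delta$. An odd form with $\phi(\delta)=0$ consists of an arbitrary value $\phi(y_1)$ and an odd form in genus 3, so there are $2\cdot28$ such forms. Thus the local monodromy of $B\to P$ is a product of 28 disjoint transpositions. The Riemann--Hurwitz formula gives
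\[
\deg K_B=-2\cdot120+42\cdot28=936.
\]
Comparing with \eqref{eq:adj} we get $a+b=204$. Hence $b=84$ and $a+2b=288$.
\end{proof}

\begin{rmk}\label{rmk:compare}
The degree 152 in \cite[Theorem 4.1]{CV} comes from the value $b=16$, obtained by subtracting several contributions from the degree of a scroll of tritangent lines. One input, in the proof of \cite[Claim 4.5]{CV}, is that a plane sextic with six nodes has 72 bitangents. But such a curve has genus 4, class 18 and 36 flexes, so the number of its bitangents is $\binom{17}{2}-4-36=96$. Correcting this input alone makes the outcome negative, so other terms of that computation need revision as well.
\end{rmk}

\begin{rmk}
Here are two numerical checks, which are not part of the proof.

For a quartic surface, the same pencil computation reads $4L^2=-2\cdot28+36\cdot6$. This gives the classical degree $40=12+28$ of the surface of bitangents.

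The second check does not involve theta--characteristics. The planes meeting $Q$ in a double line form a variety $Y\cong\mP^3$ of class $4\mathbf k$, with $K_Y=-2L$. It meets $X_S$ in the tangent planes to $S$ along the curve $D\in|4H|$ where $q_2$ degenerates. One has $L\cdot D=72$ and $\deg K_D=96$. Granting that this intersection is a smooth curve as a scheme, the excess intersection formula gives
\[
4b=(-K_{\mG(2,4)}+K_X+K_Y)\cdot D-\deg K_D=(5+3-2)\cdot72-96=336,
\]
in agreement with $b=84$.
\end{rmk}

\end{document}
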